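\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ci}{\textup{\textbf{(i)}}}
\newcommand{\cii}{\textup{\textbf{(ii)}}}
\newcommand{\cI}{\textup{\textbf{(I)}}}
\newcommand{\cII}{\textup{\textbf{(II)}}}

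\title{A necessary and sufficient condition for exponential ergodicity in randomly switched environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Markov process obtained by switching at random among finitely many smooth vector fields that keep a compact set positively invariant. Bena\"im, Hurth and Strickler proved exponential ergodicity when a barycentric combination of the fields vanishes at an accessible point and the weak bracket condition holds at another. We weaken both hypotheses to conditions that are necessary as well as sufficient. The equilibrium is replaced by two homologous loops of different durations, and the brackets by pullbacks of the fields along trajectories. Under the second condition, the only obstruction is a closed one-form equal to one on every field. When this form exists, its periods decide whether the process is asymptotically periodic or converges weakly but not in total variation. For analytic fields on a simply connected state space, the equilibrium hypothesis can be dropped altogether.
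\end{abstract}

\section{Introduction}

Let $\cN$ be a connected Riemannian manifold of dimension $d\geq1$, for instance $\RR^d$, with volume measure $\Leb$. We are given complete smooth vector fields $F^i$ on $\cN$, indexed by $E=\{1,\dots,N\}$, with flows $\varphi^i_t$. We are also given a nonempty compact set $M$ such that $\varphi^i_t(M)\subset M$ for all $i\in E$ and $t\geq0$. The process $Z_t=(X_t,I_t)\in M\times E$ is defined by
\[
\dot X_t=F^{I_t}(X_t),\qquad I \text{ jumps from $i$ to $j\neq i$ at rate } a_{ij}(X_t),
\]
where the matrix $a(x)$ depends continuously on $x\in M$ and is irreducible for each $x$. It is a piecewise deterministic Markov process in the sense of Davis \cite{Dav}. We write $(P_t)$ for its semigroup.

Bakhtin and Hurth \cite{BH} and Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ} showed that $Z$ has a unique invariant probability measure, which is absolutely continuous, if the weak bracket condition holds at an accessible point. The strong bracket condition at such a point gives exponential convergence in total variation \cite[Theorem 4.6]{BLMZ}. Extending a result of Li, Liu and Cui \cite{LLC}, Bena\"im, Hurth and Strickler \cite[Theorem 2.6 and Corollary 2.7]{BHS} reached the same conclusion from the following two hypotheses.
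\begin{enumerate}
\item[\ci] There are an accessible point $e^\star$ and real numbers $\alpha_i$ with $\sum\alpha_i=1$ and $\sum\alpha_iF^i(e^\star)=0$.
\item[\cii] The weak bracket condition holds at an accessible point.
\end{enumerate}
Later work has treated the regularity of the invariant density \cite{BT} and semi-Markov switching \cite{HS}. To our knowledge, the two criteria above are still the general geometric criteria available for convergence in total variation. Neither is necessary, and neither says what happens when it fails.

We replace \ci\ and \cii\ by the following conditions, made precise in Section \ref{sec:def}.
\begin{enumerate}
\item[\cI] The accessible set contains two homologous loops, driven by barycentric combinations of the fields, whose durations differ.
\item[\cII] At an accessible point, the pullbacks of the fields along trajectories span the tangent space.
\end{enumerate}
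Condition \ci\ is the case of constant loops, and \cii\ implies \cII. We prove that $Z$ converges in total variation to an absolutely continuous law \emph{if and only if} \cI\ and \cII\ hold, and that the convergence is then exponential (Theorem \ref{main} and Corollary \ref{cor:tv}). Under \cII, condition \cI\ fails exactly when there is a \emph{clock}, that is, a closed one-form $\omega$ with $\omega(F^i)=1$ for all $i$. Theorem \ref{tri} completes the picture under \cII\ as follows.

\begin{center}
\begin{tabular}{l|l}
no clock & exponential convergence in total variation\\
clock with discrete periods & exponential approach to a periodic regime\\
clock with dense periods & weak convergence, but none in total variation
\end{tabular}
\end{center}

Examples \ref{ex:disc} and \ref{ex:torus} give exponentially ergodic systems to which neither earlier criterion applies. The first of them also answers the question on simply connected state spaces raised in \cite[Section 2.2]{BHS}. Section \ref{sec:app} contains tests that rely on topology or on a limit cycle instead of an equilibrium.

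Several of the ideas come from control theory. Transporting vector fields along trajectories is the method of Sussmann's orbit theorem \cite{Sus}. Lemma \ref{lem:rank} adapts an argument of Jouan \cite[Lemma 1]{Jou} for controllable systems (see also \cite{Gra}) to space-time and to approximate reachability. Jouan also proves exact-time controllability on compact manifolds under analogues of the strong bracket condition and of \ci. The role of the fundamental group for controllable analytic systems was found by Elliott \cite{Ell} and by Sussmann and Jurdjevic \cite{SJ}. Ichihara and Kunita \cite{IK} studied the corresponding codimension-one alternative for hypoelliptic diffusions. The passage from submersions to minorization follows \cite{BH,BLMZ}; see \cite{Shi} for a related criterion based on controllability. Our contribution is the characterization for smooth fields, with no assumption on brackets or on global controllability, together with the description of the remaining cases.

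\section{Definitions and main results}\label{sec:def}

A \emph{word} $w=(\bi,\bu)$ is a finite, possibly empty, sequence of letters $(i_k,u_k)\in E\times(0,\infty)$, $1\leq k\leq m$. Its \emph{duration} is $|w|=\sum u_k$, and
\[
\Phi_w=\Phi_{\bi,\bu}=\varphi^{i_m}_{u_m}\circ\dots\circ\varphi^{i_1}_{u_1}.
\]
We say that $w$ \emph{steers} $x$ to $\Phi_w(x)$, and we let $\gamma^+(x)$ be the set of all the points $\Phi_w(x)$.

Fix a nonempty positively invariant set $D\subset M$. The main case is $D=M$; in population models, $D$ is the complement of the extinction set. Put
\[
\Gamma=D\cap\bigcap_{x\in D}\overline{\gamma^+(x)},\qquad R=\bigcap_{x\in D}\gamma^+(x)\subset\Gamma .
\]
Both sets are positively invariant. The points of $\Gamma$ are called \emph{accessible}. The set of \emph{pullbacks} at $x$ is
\[
\cP(x)=\big\{(\Phi_w^*F^i)(x)=D\Phi_w(x)^{-1}F^i(\Phi_w(x))\;:\; w\text{ a word},\ i\in E\big\}\subset T_x\cN .
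\]

\begin{definition}
A \emph{barycentric loop of duration} $T>0$ is a Lipschitz curve $c:[0,T]\to\cN$ such that $c(0)=c(T)$ and, for almost every $t$, the vector $\dot c(t)$ lies in the affine hull of $F^1(c(t)),\dots,F^N(c(t))$.
\end{definition}

The coefficients may depend on time and may be negative. Our two conditions now read as follows, homology being singular homology.
\begin{enumerate}
\item[\cI] There are two barycentric loops in $\Gamma$ with different durations and the same class in $H_1(\Gamma;\RR)$.
\item[\cII] There is $p\in\Gamma$ such that $\cP(p)$ spans $T_p\cN$.
\end{enumerate}

We shall see in Lemma \ref{lem:R} that, under \cII, the set $R$ is nonempty, open, connected and dense in $\Gamma$.

\begin{definition}
Assume \cII. A \emph{clock} is a smooth closed one-form $\omega$ on $R$ such that $\omega(F^i)=1$ for all $i\in E$. Its \emph{period group} $G\subset\RR$ consists of the integrals of $\omega$ over the loops of $R$.
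\end{definition}

There is at most one clock (Lemma \ref{lem:clock}). On $M\times E$, absolute continuity and singularity refer to the product of $\Leb$ with counting measure. For probability measures we set $\|\mu-\nu\|_{TV}=\sup_A|\mu(A)-\nu(A)|$. A point is a \emph{Doeblin point} if, for some $t>0$ and some nonzero measure $\nu$, the bound $P_t(z,\cdot)\geq\nu$ holds for all $z$ near it.

\subsection{Main result}

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Conditions \cI\ and \cII\ hold.
\item[(b)] For some $p\in\Gamma$, the affine hull of $\cP(p)$ is $T_p\cN$.
\item[(c)] Condition \cII\ holds and there is no clock.
\item[(d)] For some $z\in\Gamma\times E$ and some $t>0$, the measure $P_t(z,\cdot)$ is not singular.
\item[(e)] For every compact $K\subset D$ and every sufficiently large $T$, there are a neighborhood $U$ of $K$ in $M$, a nonempty open subset $B$ of $\cN$ contained in $R$, and $c>0$ such that
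\[
P_T(z,\cdot)\geq c\,\Leb|_B\otimes\delta_1\qquad\text{for all } z\in U\times E.
\]
\end{enumerate}
In particular, under \cI\ and \cII\ every point of $D\times E$ is a Doeblin point.
\end{theorem}

\begin{corollary}\label{cor:tv}
Let $D=M$. The following statements are equivalent.
\begin{enumerate}
\item Conditions \cI\ and \cII\ hold.
\item There are an absolutely continuous probability measure $\Pi$ and $C,\gamma>0$ such that $\|P_t(z,\cdot)-\Pi\|_{TV}\leq Ce^{-\gamma t}$ for all $z\in M\times E$ and $t\geq0$.
\item There is an absolutely continuous probability measure $\Pi$ such that $P_t(z,\cdot)\to\Pi$ in total variation for every $z\in M\times E$.
\end{enumerate}
If $\Leb(M)>0$, the words ``absolutely continuous'' may be omitted.
\end{corollary}

The rates $a_{ij}$ do not enter \cI\ or \cII, so they have no influence on whether $Z$ is exponentially ergodic in this sense.

\subsection{The process in the presence of a clock}

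The next theorem covers, in particular, every system that satisfies the weak bracket condition at an accessible point.

\begin{theorem}\label{tri}
Let $D=M$ and assume \cII. Then $Z$ has a unique invariant probability measure $\Pi$, which is absolutely continuous, and exactly one of the following cases occurs.
\begin{enumerate}
\item There is no clock, and $Z$ is exponentially ergodic as in Corollary \ref{cor:tv}.
\item There is a clock and $G=\tau\ZZ$ with $\tau>0$. Then there is a continuous map $\theta:\Gamma\to\RR/\tau\ZZ$ such that $\theta(X_t)=\theta(X_0)+t$ whenever $X_0\in\Gamma$. Moreover, for some $C,\gamma>0$,
\[
\|P_{t+\tau}(z,\cdot)-P_t(z,\cdot)\|_{TV}\leq Ce^{-\gamma t}\qquad\text{for all } z\in M\times E,\ t\geq0.
\]
\item There is a clock and $G$ is dense in $\RR$. Then $P_tf\to\Pi f$ uniformly for every continuous $f:M\times E\to\RR$.
\end{enumerate}
In cases 2 and 3, $\|P_t(z,\cdot)-\Pi\|_{TV}=1$ for all $z\in\Gamma\times E$ and $t\geq0$.
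\end{theorem}

In case 2, the law of $Z_t$ approaches a $\tau$-periodic family of measures exponentially fast, and it has no weak limit if $X_0\in\Gamma$. Cases 2 and 3 both occur. On $\TT^2=\RR^2/\ZZ^2$, the fields $\partial_x$ and $\alpha\partial_y$ with $\alpha>0$ admit the clock $dx+\alpha^{-1}dy$, whose period group is $\ZZ+\alpha^{-1}\ZZ$.

A clock that extends beyond $\Gamma$ also rules out exponential convergence in the Wasserstein distance $\mathcal W_1$ (for the Riemannian distance plus the discrete distance on $E$).

\begin{proposition}\label{prop:wass}
Let $D=M$ and assume \cII. Suppose that there is a clock, and that it extends to a smooth closed form on a connected open neighborhood $W$ of $\Gamma$, with period group isomorphic to $\ZZ^b$. Then there is $c>0$ such that
\[
\mathcal W_1(P_t(z,\cdot),\Pi)\geq c\,t^{-(b-1)/2}\qquad\text{for all } z\in\Gamma\times E,\ t\geq1.
\]
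\end{proposition}

The assumption on the periods is no restriction, since $W$ can be shrunk to the interior of a compact manifold with boundary. For analytic fields the extension always exists.

\begin{proposition}\label{prop:an}
Let $\cN$ and the $F^i$ be analytic, and assume \cII. If there is a clock, it extends to a closed analytic form $\omega$ on a connected open neighborhood of $D$, on which $\omega(F^i)=1$ for all $i$.
\end{proposition}

Thus, for analytic fields satisfying \cii\ with $D=M$, either the convergence is exponential in total variation or it is at best polynomial in $\mathcal W_1$.

\subsection{Links with the bracket conditions}

The \emph{weak bracket condition} holds at $x$ if the $F^i$ and their iterated Lie brackets span $T_x\cN$. The \emph{strong bracket condition} holds at $x$ if the differences $F^i-F^j$ and their iterated brackets with the $F^k$ span $T_x\cN$.

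\begin{proposition}
Condition \ci\ implies \cI, and \cii\ implies \cII. The strong bracket condition at an accessible point implies statement (b) of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Under \ci, the constant curve at $e^\star$ is a null-homologous barycentric loop of any duration. Next, the smooth map $\bu\mapsto(\Phi_{\bi,\bu}^*F^j)(x)$ takes its values in $\cP(x)$ for $\bu\in(0,\infty)^m$. Its derivative $\partial_{u_1}\cdots\partial_{u_m}$ at $\bu=0$ is $[F^{i_1},[\dots,[F^{i_m},F^j]]](x)$. So for $m\geq1$ this bracket lies in the span of the differences of elements of $\cP(x)$, as does $F^i(x)-F^j(x)$. The remaining two assertions follow.
\end{proof}

Hence Corollary \ref{cor:tv} contains \cite[Corollary 2.7]{BHS} and \cite[Theorem 4.6]{BLMZ}. Theorem 2.6 of \cite{BHS} also produces a Doeblin point when $e^\star$ is not accessible. We do not pursue that situation, which does not yield convergence (Example \ref{ex:disc}, case 1).

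For analytic fields, Taylor expansion shows that \cII\ is the same as \cii, and that (b) is the same as the strong bracket condition at an accessible point. In that setting the equivalence of (b), (d) and (e) is essentially contained in \cite{SJ,BLMZ}, and the gain lies in (a), (c) and their consequences. For smooth fields, (b) is strictly weaker than both earlier criteria, as we now show. The first example builds on \cite[Example 2.13]{BHS}.

\begin{example}\label{ex:disc}
Let $D=M$ be the closed disc of radius $2$ in $\RR^2$, with polar coordinates $(r,\vartheta)$. Take smooth functions $\rho,h$ with $(\rho,h)=(0,r)$ for $r\leq\frac14$, $(\rho,h)=(1,1-r)$ for $r\geq\frac12$, and $h>0$ on $(0,1)$. Set
\[
F^1=\rho(r)\partial_\vartheta+h(r)\partial_r,\qquad F^2=F^1+\chi\,\partial_{x_1}+g\,\partial_r+k\,\partial_\vartheta .
\]
Here $\chi$, $g\geq0$ and $k$ are smooth, with compact supports in
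\[
\{r<\tfrac14\},\qquad\{\tfrac12<r<2,\ |\vartheta|<\tfrac\pi4\},\qquad\{\tfrac12<r<2,\ |\vartheta-\pi|<\tfrac\pi4\}
\]
respectively. We require $\chi\neq0$ at the origin and $g>0$ at $(r,\vartheta)=(1,0)$.

The field $F^2$ moves the origin, and $F^1$ attracts every other point to the unit circle, which it rotates. So $\Gamma$ contains the unit circle. It is contained in the positively invariant annulus $\{1\leq r\leq2\}$. Condition \cii\ holds at $(1,0)$, where $F^1$ and $F^2$ are independent.

The strong bracket condition holds nowhere. Indeed, on each of the three regions above, $F^2-F^1$ is a multiple of one field $Y$, namely $\partial_{x_1}$, $\partial_r$ or $\partial_\vartheta$, and $[F^i,Y]$ is again a multiple of $Y$. Off the three supports, $F^2-F^1$ and all its brackets vanish. Now consider three choices of $k$.
\begin{enumerate}
\item If $k=0$, then $d\vartheta$ is a clock and we are in case 2 of Theorem \ref{tri}. This happens although $M$ is a disc and $F^1$ vanishes at the origin.
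\item If $k(1,\pi)\neq0$, then $F^2=(1+k)F^1$ at $(1,\pi)$, so \ci\ holds. Thus \ci\ and \cii\ can hold on a simply connected $M$ while the strong bracket condition fails everywhere. This answers the question asked after Example 2.13 in \cite{BHS}.
\item Follow $F^2$ from $(1,0)$ for a short time, to a point $y\in\Gamma$ with $r>1$ and $g(y)>0$. Let $y'=\varphi^1_s(y)$ have angle $\pi$, and choose $k$ supported in $\{r>1\}$ with $k(y')\neq0$. Then \ci\ fails. Indeed, on $\Gamma$ a barycentric combination has angular component $1$ where $k=0$, and radial component $1-r\neq0$ where $k\neq0$. However, $(F^2-F^1)(y)=g(y)\partial_r$ and $(\varphi^1_s)^*(F^2-F^1)(y)=k(y')\partial_\vartheta$. So (b) holds, and $Z$ is exponentially ergodic.
\end{enumerate}
\end{example}

\begin{example}\label{ex:torus}
On $D=M=\TT^d$, let $F^1=\partial_1$ and $F^2=\partial_1+\sum_{l=1}^dg_l(x_1)\partial_l$, where the $g_l\geq0$ are smooth, nonzero, and have disjoint supports. The Lie algebra has rank at most $2$ at every point, so \cii\ fails if $d\geq3$. During one turn of $x_1$, we can add arbitrary small nonnegative amounts to $x_2,\dots,x_d$ independently. Hence $R=\TT^d$. The pullbacks of $F^2-F^1$ by the flow of $F^1$ give every direction $\partial_l$. So (b) holds, and $Z$ is exponentially ergodic.
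\end{example}

\section{Applications}\label{sec:app}

\subsection{Topological criteria and limit cycles}

\begin{corollary}\label{cor:crit}
Assume \cII, or more specifically \cii. Each of the following conditions implies the statements of Theorem \ref{main}.
\begin{enumerate}
\item $H_1(\Gamma;\RR)=0$ or $H_1(R;\RR)=0$.
\item $\Gamma=\cN$, and $\cN$ does not fiber over the circle.
\item A field $F=\sum\alpha_iF^i$, with constant coefficients of sum $1$, has a periodic orbit $c$ in $\Gamma$ for which $1$ is a simple Floquet multiplier, and $\zeta_t(F^i(c(t)))\neq1$ for some $t$ and $i$. Here $\zeta$ is the unique periodic solution of the adjoint variational equation along $c$ with $\zeta(F)=1$.
\item $\cN$ and the $F^i$ are analytic, and $D$ contains two barycentric loops with different durations and the same class in $H_1(D;\RR)$.
\item $\cN$ and the $F^i$ are analytic, and $H_1(D;\RR)=0$.
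\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:R}, the set $R$ contains a closed trajectory of positive duration. Running through it once and twice gives two barycentric loops of different durations. So 1 implies \cI, and 5 implies 4. In the other cases, suppose that there is a clock $\omega$.

In case 2, Lemma \ref{lem:clock} extends $\omega$ to a nowhere vanishing closed form on the compact manifold $\cN$. By Tischler's theorem \cite{Tis}, a closed manifold carrying such a form fibers over the circle, a contradiction.

In case 3, extend $\omega$ to $\Gamma$ and let $h$ be a local primitive, as in Lemma \ref{lem:clock}. We have $Fh=1$ on the open set $R$, which is dense in $\Gamma$. So the Lie derivative $\mathcal L_F\,dh=d(Fh)$ vanishes at the points of $\Gamma$. Hence $t\mapsto\omega_{c(t)}$ is a periodic solution of the adjoint equation with $\omega(F)=1$, and it equals $\zeta$. This contradicts $\omega(F^i)=1$.

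In case 4, the extension given by Proposition \ref{prop:an} has the same integral over both loops. These integrals are the durations, a contradiction.
\end{proof}

The covector $\zeta$ is the phase response curve of the cycle. An orbit of one $F^i$ that attracts all of $D$ lies in $\Gamma$. So test 3 does for a globally attracting limit cycle what \cite{LLC} does for a globally attracting equilibrium. A related link between isochrons and H\"ormander's condition for diffusions appears in \cite{TCDN}.

To illustrate test 4, let $M$ be a planar annulus. Suppose that two analytic fields $F^1,F^2$ each have a periodic orbit winding once counterclockwise around $M$, and that the two periods differ. Suppose also that the orbit of $F^1$ attracts $M$, and that $F^2$ is transverse to it at one point. Then $Z$ is exponentially ergodic, and no bracket has to be computed.

\subsection{Stochastic persistence}

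When $D$ is the complement of an extinction set, persistence is typically expressed through a Lyapunov function that blows up near that set; see \cite{Ben}.

\begin{corollary}\label{cor:pers}
Let $\Lambda:D\times E\to[1,\infty)$ have compact sublevel sets, and suppose that $P_t\Lambda\leq C_0e^{-\kappa t}\Lambda+C_0$ for some $C_0,\kappa>0$ and all $t\geq0$. If \cI\ and \cII\ hold, then $Z$ has a unique invariant probability measure $\Pi$ on $D\times E$, and for some $C,\gamma>0$,
\[
\|P_t(z,\cdot)-\Pi\|_{TV}\leq C\Lambda(z)e^{-\gamma t}\qquad\text{for all } z\in D\times E,\ t\geq0.
\]
If $\cN$ and the $F^i$ are analytic and $H_1(D;\RR)=0$, condition \cii\ alone suffices.
\end{corollary}

\begin{proof}
We use Harris' theorem in the form of \cite{HM}. If a Markov kernel $P$ satisfies $P\Lambda\leq\frac12\Lambda+C_0$, and $P(z,\cdot)\geq\nu\neq0$ on $\{\Lambda\leq L\}$ for some $L>4C_0$, then $P$ has a unique invariant probability measure $\Pi$, and $\|P^n(z,\cdot)-\Pi\|_{TV}\leq C\rho^n\Lambda(z)$ with $\rho<1$. By Theorem \ref{main}(e), this applies to $P=P_T$ for large $T$. Since $\Pi P_t$ is $P_T$-invariant, it equals $\Pi$. The bound extends to all times because $P_t$ contracts total variation. The last assertion follows from Corollary \ref{cor:crit}.
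\end{proof}

In the Lotka--Volterra and SIS models of \cite[Section 3]{BHS}, the fields are polynomial and $D$ is convex. The search for an accessible equilibrium, carried out case by case in \cite[Lemma 3.4]{BHS}, is therefore unnecessary. The same holds for any polynomial model on a convex $D$, whatever the number of species or environments.

\section{Proof of Theorem \ref{main}}

\subsection{Words and clocks}

Let $w$ be a word with $m$ letters, and let $w_k$ consist of its first $k$ letters. Put $\xi_k(x,w)=(\Phi_{w_{k-1}}^*F^{i_k})(x)$ for $1\leq k\leq m$. By the chain rule,
\begin{equation}\label{eq:der}
\frac{\partial}{\partial u_k}\Phi_w(x)=D\Phi_w(x)\,\xi_k(x,w).
\end{equation}
We call $w$ \emph{regular} at $x$ if the $\xi_k$ span $T_x\cN$, that is, if $\bu\mapsto\Phi_w(x)$ is a submersion at $\bu$. We call it \emph{full} at $x$ if the differences $\xi_k-\xi_l$ span $T_x\cN$. Equivalently, $\bu\mapsto(\Phi_w(x),|w|)$ is a submersion at $\bu$, or again $\bv\mapsto\Phi_{\bi,\bv}(x)$ is a submersion at $\bu$ on the simplex $\Delta_m(|w|)$, where
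\[
\Delta_m(t)=\Big\{\bv\in(0,\infty)^m:\ \textstyle\sum v_k=t\Big\}.
\]
Define $L(x)=\operatorname{span}\cP(x)$ and the following subspaces of $T_x\cN\times\RR$:
\[
V(x,w)=\operatorname{span}\{(\xi_k(x,w),1):1\leq k\leq m\},\qquad V(x)=\operatorname{span}\{(v,1):v\in\cP(x)\}.
\]
Then $V(x)=\sum_wV(x,w)$, and $V(x)$ projects onto $L(x)$. The word $w$ is full at $x$ if and only if $\dim V(x,w)=d+1$. The affine hull of $\cP(x)$ is $T_x\cN$ if and only if $\dim V(x)=d+1$. Let pullbacks act trivially on the factor $\RR$, and write $ww'$ for $w$ followed by $w'$. With $y=\Phi_w(x)$, we have
\begin{equation}\label{eq:cat}
V(x,ww')=V(x,w)+\Phi_w^*V(y,w'),\qquad \Phi_w^*\cP(y)\subset\cP(x).
\end{equation}
In particular, a regular or full word keeps this property when letters are added before or after it.

The first lemma shows that, at an accessible point, directions produced by different words can be produced by a single word.

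\begin{lemma}\label{lem:rank}
The functions $\dim L$ and $\dim V$ are constant on $\Gamma$, and $\dim L(x)\geq\dim L(p)$ for $x\in D$ and $p\in\Gamma$. For each $p\in\Gamma$ there is a word $w$ with $V(p,w)=V(p)$.
\end{lemma}

\begin{proof}
Let $r(x)$ stand for any one of $\dim L(x)$, $\dim V(x)$ and $\max_w\dim V(x,w)$. This function is lower semicontinuous, and $r(x)\geq r(\Phi_w(x))$ by \eqref{eq:cat}. If $x\in D$ and $p\in\Gamma$, then $\gamma^+(x)$ meets the neighborhood $\{r\geq r(p)\}$ of $p$, so $r(x)\geq r(p)$. In particular, $r$ is constant on $\Gamma$.

Now choose $w$ to maximize $\dim V(p,w)$, and let $y=\Phi_w(p)\in\Gamma$. By maximality and \eqref{eq:cat}, $\Phi_w^*V(y,w')\subset V(p,w)$ for all $w'$. Therefore $\dim V(p)=\dim V(y)\leq\dim V(p,w)$.
\end{proof}

\begin{lemma}\label{lem:R}
Assume \cII. Then $R$ is nonempty, open, connected and dense in $\Gamma$. For $p\in R$ and $K\subset D$ compact, there is $T_K$ such that every $x\in K$ is steered to $p$ by a word that is regular at $x$ and has duration at most $T_K$.
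\end{lemma}

\begin{proof}
By Lemma \ref{lem:rank}, some word $w_0$ is regular at some $p_0\in\Gamma$. By the implicit function theorem, there are open sets $U_0\ni p_0$ and $B_0\ni\Phi_{w_0}(p_0)$ such that every $x\in U_0$ is steered to every point of $B_0$ by a regular word of duration at most $|w_0|+1$. Each $x\in D$ is steered into $U_0$ by some word, and the same word works for all nearby points. Hence $B_0\subset R$.

If $p\in R$, then $p\in\Phi_w(B_0)\subset R$ for some $w$. So $R$ is open, and the last assertion follows by covering $K$ with finitely many neighborhoods. Finally, $R=\gamma^+(p)$ for every $p\in R$. This set is connected, and its closure contains $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:clock}
Assume \cII. A clock exists if and only if $\dim V=d$ on $\Gamma$. In that case the clock $\omega$ is unique, and it extends to a field of covectors on $\Gamma$ with the following properties.
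\begin{enumerate}
\item On $\Gamma$, we have $\omega(F^i)=1$ and $\Phi_w^*\omega=\omega$ for all $i$ and $w$.
\item Each point of $\Gamma$ has a neighborhood $U$ in $\cN$ carrying a smooth function $h$ with $dh=\omega$ at all points of $U\cap\Gamma$.
\item Two barycentric loops in $\Gamma$ with the same class in $H_1(\Gamma;\RR)$ have the same duration.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rank}, $\dim L=d$ on $\Gamma$, and $\dim V$ is constant there, equal to $d$ or $d+1$. Let $\omega$ be a clock. Cartan's formula gives $\mathcal L_{F^i}\omega=0$. As $R$ is positively invariant, $\Phi_w^*\omega=\omega$ on $R$. So $\omega_x=1$ on $\cP(x)$ for $x\in R$. This determines $\omega_x$ and shows that $\dim V(x)=d$.

Conversely, suppose that $\dim V=d$ on $\Gamma$. For $x\in\Gamma$, the space $V(x)$ is then the graph of a covector $\omega_x$, the only one equal to $1$ on $\cP(x)$. Property 1 follows from \eqref{eq:cat}. If $d$ pullbacks form a basis at $x$, they do so nearby, and hence $\omega$ is smooth on $R$. On $R$, property 1 gives
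\[
\iota_{F^i}\,d\omega=\mathcal L_{F^i}\omega-d(\omega(F^i))=0 .
\]
Pulling back by $\Phi_w$, which preserves $d\omega$, we get $\iota_v\,d\omega=0$ for all $v\in\cP(x)$ and $x\in R$. These vectors span $T_x\cN$, so $d\omega=0$ and $\omega$ is a clock.

For 2, steer $x\in\Gamma$ into $R$ by a word $w$, and take a primitive $h_0$ of $\omega$ near $\Phi_w(x)$. By property 1, the function $h=h_0\circ\Phi_w$ is as required.

For 3, let $(U,h)$ and $(U',h')$ be as in 2. Every point of $\Gamma\cap U\cap U'$ is critical for $h-h'$. By Sard's theorem, $h-h'$ is constant on each connected subset of $\Gamma\cap U\cap U'$. We can therefore define $\int_c\omega$ for any continuous path $c$ in $\Gamma$, by cutting $c$ into short pieces and adding the increments of local primitives. The result does not depend on these choices. It vanishes on the boundary of any singular $2$-simplex of $\Gamma$, as one sees by subdividing until each triangle lies in one set $U$. So the integral over a loop depends only on its class in $H_1(\Gamma;\RR)$. For a barycentric loop of duration $T$, it equals $\int_0^T\omega(\dot c(t))\,dt=T$.
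\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:an}]
The fields $\Phi_w^*F^i$ are analytic on $\cN$. For any $d+1$ of them, say $v_0,\dots,v_d$, the product $(v_0,1)\wedge\dots\wedge(v_d,1)$ vanishes on the open set $R$, hence on $\cN$. So $\dim V\leq d$ everywhere. On the open set $\{\dim L=d\}$, the space $V$ is thus the graph of an analytic one-form $\omega$, which extends the clock and satisfies $\omega(F^i)=1$. This open set contains $D$ by Lemma \ref{lem:rank}. Its component containing $R$ also contains $D$, because each point of $D$ is joined to $R$ by a trajectory in $D$. On this component, $d\omega=0$ by analyticity.
\end{proof}

\subsection{Minorization}

Fix $\lambda>\max_{x,i}\sum_{j\neq i}a_{ij}(x)$. Let $Q(x)$ be the stochastic matrix with off-diagonal entries $a_{ij}(x)/\lambda$. It is irreducible and has a positive diagonal. As in \cite{BLMZ}, we can build $Z$ by updating $I$ according to $Q(X_t)$ at the times of a Poisson process of rate $\lambda$. For $t>0$ and bounded measurable $f$, this gives
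\begin{equation}\label{eq:P}
P_tf(x,j)=e^{-\lambda t}\sum_{n\geq1}\lambda^{n-1}\sum_{\substack{\bk\in E^n\\k_1=j}}\int_{\Delta_n(t)}f(\Phi_{\bk,\bv}(x),k_n)\prod_{l=1}^{n-1}Q_{k_lk_{l+1}}(x_l)\,d\bv .
\end{equation}
Here $x_l$ is the position after $l$ letters, and $d\bv$ is Lebesgue measure in any $n-1$ of the coordinates. Formula \eqref{eq:P} shows that $P_t$ preserves continuous functions, and that $\|P_tf-f\|_\infty\to0$ as $t\to0$ when $f$ is continuous. Since the $\Phi_{\bk,\bv}$ are diffeomorphisms, it also shows that $P_t$ preserves absolutely continuous measures.

The next lemma is a variant of the minorization results of \cite{BH,BLMZ}. We write $\Leb_r$ for Lebesgue measure on $\RR^r$, which is a unit mass if $r=0$.

\begin{lemma}\label{lem:min}
Let $x_0\in M$, let $w=(\bi,\bu)$ have $m\geq1$ letters, and put $T=|w|$ and $y_0=\Phi_w(x_0)$.
\begin{enumerate}
\item Let $\psi:O\to\RR^r$, $r\geq0$, be smooth on an open neighborhood $O$ of $y_0$. Suppose that $\bv\mapsto\psi(\Phi_{\bi,\bv}(x_0))$ is a submersion at $\bu$ on $\Delta_m(T)$. Then there are $c>0$ and neighborhoods $U$ of $x_0$ in $M$ and $B$ of $\psi(y_0)$ such that, for all $z\in U\times E$ and all Borel sets $A$,
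\[
\mathsf P_z\big(X_T\in O,\ \psi(X_T)\in A,\ I_T=1\big)\geq c\,\Leb_r(A\cap B).
\]
\item Suppose that $w$ is regular at $x_0$, and let $0<\delta<T$. Then there are $c>0$ and neighborhoods $U$ of $x_0$ in $M$ and $B$ of $y_0$ such that, for all $z\in U\times E$,
\[
\int_{T-\delta}^{T+\delta}P_t(z,\cdot)\,dt\geq c\,\Leb|_B\otimes\delta_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following standard fact. Let $g(v;\eta)\in\RR^r$ be smooth, let $g(\cdot\,;\eta_0)$ be a submersion at $v_0\in\RR^p$, and let $\mathcal V$ be a neighborhood of $v_0$. Then there are $c>0$ and a neighborhood $B$ of $g(v_0;\eta_0)$ such that
\[
\Leb_p\{v\in\mathcal V:g(v;\eta)\in A\}\geq c\,\Leb_r(A\cap B)
\]
for all $\eta$ near $\eta_0$. To see this, complete $g$ by $p-r$ of the coordinates of $v$ to a local diffeomorphism, and apply the inverse function theorem with parameters.

Fix the initial state $j$. By irreducibility, we can insert letters of duration $0$ before, between and after those of $w$ so that the resulting sequence $\bk\in E^n$ starts at $j$, ends at $1$, and makes every factor $Q_{k_lk_{l+1}}(x_l)$ in \eqref{eq:P} positive for $x=x_0$. Call $\mathbf e$ the inserted durations and $v_1,\dots,v_m$ the original ones. The product of these factors stays bounded below when $x\in M$ is near $x_0$, $\mathbf e\in(0,\eps)^{n-m}$ with $\eps$ small, and $\bv$ is near $\bu$. Keep only this part of \eqref{eq:P}.

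For 1, eliminate $v_m$ by requiring the total duration to be $T$. Apply the fact to $(v_1,\dots,v_{m-1})$ with parameter $\eta=(x,\mathbf e)$ near $(x_0,0)$, and integrate over $\mathbf e$. For 2, integration over $t$ frees all $n$ durations. Apply the fact to $(v_1,\dots,v_m)$ in a chart at $y_0$, and integrate over $\mathbf e$ again. As $E$ is finite, $c$, $U$ and $B$ can be chosen independently of $j$.
\end{proof}

\subsection{End of the proof}

For $p\in R$, let $S_p$ be the set of durations of the nonempty words that steer $p$ to itself. It is closed under addition, and it is nonempty under \cII\ by Lemma \ref{lem:R}.

\begin{proof}[Proof of Theorem \ref{main}]
Statement (b) means that $\Gamma\neq\emptyset$ and $\dim V=d+1$ on $\Gamma$. It implies \cII. Lemma \ref{lem:clock} thus gives (b)$\Leftrightarrow$(c) and (a)$\Rightarrow$(c).

(b)$\Rightarrow$(a). Fix $p\in R$. By Lemma \ref{lem:rank} there is a word $w$ that is full at $p$. After appending letters, we may assume that $\Phi_w(p)=p$. Since $\bu\mapsto(\Phi_w(p),|w|)$ is a submersion, there is a continuous path of words $w^s=(\bi,\bu(s))$, $0\leq s\leq\eps$, with $\Phi_{w^s}(p)=p$ and $|w^s|=|w|+s$. Their trajectories are barycentric loops in $R$. They are homotopic in $R$ and have different durations. So \cI\ holds.

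(b)$\Rightarrow$(e). Keep $p$ and $w$ as above. The set $S_p$ contains an interval, hence a half-line $[T_0,\infty)$. Let $T\geq T_K+|w|+T_0$. Steer $x\in K$ to $p$ in time at most $T_K$, apply $w$, and then apply a word returning to $p$ that brings the total duration to $T$. The resulting word is full at $x$. Apply Lemma \ref{lem:min}.1 with $\psi$ a chart at $p$ whose domain lies in $R$. Cover $K$ by finitely many of the sets $U$, and intersect the corresponding neighborhoods of $p$.

(e)$\Rightarrow$(d). Statement (e) implies $R\neq\emptyset$. Apply it to $K=\{p\}$ with $p\in R$.

(d)$\Rightarrow$(b). If (b) fails, no word is full at any $p\in\Gamma$. For all $\bk$ and $t>0$, every point of $\Delta_n(t)$ is then critical for $\bv\mapsto\Phi_{\bk,\bv}(p)$. By Sard's theorem, this map has a null image. By \eqref{eq:P}, the law of $X_t$ started at $p$ is carried by a countable union of such images. So (d) fails.
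\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tv}]
Suppose that $\Leb(M)>0$ and that $P_t(z,\cdot)\to\Pi$ in total variation for every $z$. Take an absolutely continuous initial law $\mu$. Then $\mu P_t$ is absolutely continuous and tends to $\Pi$ in total variation, so $\Pi$ is absolutely continuous. This proves the last assertion.

Assume 1. Theorem \ref{main}(e) with $K=M$ is Doeblin's condition for $P_T$, which gives the exponential bound. As $M$ contains the open set $R$, the limit is absolutely continuous. So 1 implies 2, and clearly 2 implies 3.

Assume 3, and let $(p,j)$ lie in the support of $\Pi$. From any starting point, each neighborhood of $p$ is reached with positive probability, so $p\in\Gamma$. For large $t$, the measure $P_t((p,j),\cdot)$ is not singular. This is (d), which implies 1.
\end{proof}

\section{Proof of Theorem \ref{tri} and Proposition \ref{prop:wass}}

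In this section $D=M$ and \cII\ holds. In particular, $\Gamma$ is compact.

\begin{lemma}\label{lem:inv}
The process has a unique invariant probability measure $\Pi$. It is absolutely continuous and carried by $\Gamma\times E$. There is $C$ such that, for all bounded measurable $f$ and all $t\geq0$,
\[
\Big\|\int_0^tP_s(f-\Pi f)\,ds\Big\|_\infty\leq C\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\cG=\int_0^\infty e^{-t}P_t\,dt$. Lemmas \ref{lem:R} and \ref{lem:min}.2 and the compactness of $M$ give a nonzero measure $\nu$ with $\cG(z,\cdot)\geq\nu$ for all $z$. So $\cG$ has a unique invariant probability measure $\Pi$, and $\cG^n(z,\cdot)\to\Pi$ in total variation at a uniform geometric rate. Since $P_t$ commutes with $\cG$, the measure $\Pi$ is invariant for $(P_t)$. It is the only one, because any such measure is $\cG$-invariant. Iterating $\cG$ on an absolutely continuous law carried by $R\times E$ gives the second assertion.

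Put $\bar f=f-\Pi f$ and $u=\sum_{n\geq1}\cG^n\bar f$. Then $\|u\|_\infty\leq C\|f\|_\infty$ and $u=\cG(\bar f+u)$. For bounded $g$ we have $P_t\cG g-\cG g=\int_0^tP_s(\cG g-g)\,ds$. Taking $g=\bar f+u$ yields $\int_0^tP_s\bar f\,ds=u-P_tu$.
\end{proof}

\begin{lemma}\label{lem:per}
Let $\omega$ be a clock. Then $G=S_p-S_p\neq\{0\}$ for every $p\in R$. If $G=\tau\ZZ$, there is a continuous map $\theta:\Gamma\to\RR/\tau\ZZ$ with $\theta\circ\Phi_w=\theta+|w|$ for all $w$. On $R$, this map is smooth and $d\theta=\omega$.
\end{lemma}

\begin{proof}
The set $G'=S_p-S_p$ is a nonzero group containing $S_p$. It is contained in $G$, because the integral of $\omega$ along a trajectory is its duration. For $y\in R$, set $\theta(y)=|w|\bmod G'$, where $w$ steers $p$ to $y$. This does not depend on $w$: if a nonempty word $w'$ steers $y$ to $p$, then $|w|+|w'|\in S_p$. Clearly $\theta\circ\Phi_w=\theta+|w|$ on $R$.

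Choose $w=(\bi,\bu)$ regular at $p$ and steering $p$ to $y$, and let $h$ be a primitive of $\omega$ near $y$. By \eqref{eq:der} and Lemma \ref{lem:clock}, the function $\bv\mapsto h(\Phi_{\bi,\bv}(p))-\sum v_k$ has zero derivative near $\bu$. Since $w$ is regular, $\theta=h+\text{const}\bmod G'$ near $y$. Hence all periods of $\omega$ lie in $G'$, and $G=G'$.

If $G=\tau\ZZ$, it follows that $\theta$ is smooth on $R$ with $d\theta=\omega$. For $x\in\Gamma$, choose $w$ with $\Phi_w(x)\in R$. The function $\theta\circ\Phi_w-|w|$ is continuous near $x$ and agrees with $\theta$ on $R$. As $R$ is dense in $\Gamma$, these functions define a continuous extension of $\theta$ to $\Gamma$. The identity $\theta\circ\Phi_w=\theta+|w|$ extends by continuity.
\end{proof}

We need one more remark. If $a$ and $a+\eta$ belong to $S_p$, with $\eta>0$, then $na+k\eta\in S_p$ for $n\geq1$ and $0\leq k\leq n$. Consequently, $S_p$ contains all large multiples of $\tau$ if $G=\tau\ZZ$. If $G$ is dense, then for each $\delta>0$ the set $S_p$ meets every open interval of length $\delta$ far enough to the right.

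\begin{proof}[Proof of Theorem \ref{tri}]
The claims on $\Pi$ are in Lemma \ref{lem:inv}. A nonzero subgroup of $\RR$ is cyclic or dense, so exactly one case occurs. Case 1 follows from Theorem \ref{main} and Corollary \ref{cor:tv}. If there is a clock, statement (d) of Theorem \ref{main} fails, which gives the final assertion.

\smallskip
\emph{Case 2.} Fix $\theta_0\in\RR/\tau\ZZ$. Since $\theta(\varphi^1_t(x))=\theta(x)+t$, there is $p\in R$ with $\theta(p)=\theta_0$. Complete $\theta$ to a chart $(\theta,\psi):O\to J\times B_0$ at $p$, with $O\subset R$ and $B_0\subset\RR^{d-1}$. Let $K=\theta^{-1}(\theta_0)$, a compact subset of $\Gamma$.

A word steering a point of $K$ to $p$ has its duration in $\tau\ZZ$. By Lemma \ref{lem:R} and the remark above, there is $T\in\tau\ZZ$ such that each $x\in K$ is steered to $p$ by a regular word $w$ of duration exactly $T$. The vectors $\xi_k(x,w)$ span $T_x\cN$ and lie in the hyperplane $\{\omega_x=1\}$, so their differences span $\ker\omega_x$. The map $D\Phi_w(x)$ sends this space onto $\ker\omega_p$, on which $d\psi$ is an isomorphism. Hence Lemma \ref{lem:min}.1 applies with $r=d-1$.

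By compactness, its conclusion holds with a single $c$ and a single $B\subset B_0$ for all $x\in\theta^{-1}(J')$, where $J'\subset J$ is a neighborhood of $\theta_0$. For such $x$ we have $\theta(X_T)=\theta(x)$. So $P_T((x,j),\cdot)$ dominates the image of $c\,\Leb_{d-1}|_B$ under $b\mapsto((\theta,\psi)^{-1}(\theta(x),b),1)$. This measure depends only on $\theta(x)$. Cover the circle by finitely many sets $J'$ and take the largest $T$. As $P_t$ contracts total variation, we obtain $\eps>0$ such that
\[
\|P_T((x,j),\cdot)-P_T((x',j'),\cdot)\|_{TV}\leq1-\eps\qquad\text{whenever } x,x'\in\Gamma,\ \theta(x)=\theta(x').
\]
Thus $P_T$ multiplies by at most $1-\eps$ the distance between two laws carried by a common fiber of $\theta$, and their images are again carried by a common fiber. For $z\in\Gamma\times E$, iterating from the pair $\delta_z$, $P_\tau(z,\cdot)$ gives
\[
\|P_{t+\tau}(z,\cdot)-P_t(z,\cdot)\|_{TV}\leq(1-\eps)^{\lfloor t/T\rfloor}.
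\]

To treat general $z$, apply Lemmas \ref{lem:R} and \ref{lem:min}.1 with $r=0$ and $O=R$. By compactness of $M$ and positive invariance of $R$, there is $T_1$ with $\inf_z\mathsf P_z(X_{T_1}\in R)>0$. So $\mathsf P_z(X_t\notin R)$ decays exponentially, uniformly in $z$. The Markov property at time $t/2$ completes this case.

\smallskip
\emph{Case 3.} We use a maximum principle of Choquet--Deny type. Let $f$ be continuous with $\Pi f=0$. The function $m(t)=\max P_tf$ is nonincreasing; call its limit $\ell$. It suffices to show that $\ell\leq0$, since the same argument applies to $-f$.

Fix $\eps>0$. Choose $\delta>0$ such that $\|P_sf-P_{s'}f\|_\infty\leq\eps$ whenever $|s-s'|\leq\delta$. Comparing a Riemann sum with the integral in Lemma \ref{lem:inv}, we find $n$ such that
\begin{equation}\label{eq:ces}
\Big\|\frac1n\sum_{k=1}^nP_{s-k\delta}f\Big\|_\infty\leq2\eps\qquad\text{for all } s\geq n\delta .
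\end{equation}
Take $t_q\to\infty$ and points $z_q$ converging to some $(x,j)$, with $P_{t_q}f(z_q)=m(t_q)$. Fix $p\in R$. By Lemma \ref{lem:R} and the remark above, there are $T>0$ and regular words $w^1,\dots,w^n$ steering $x$ to $p$ such that $\big||w^k|-T-k\delta\big|<\delta/2$. Put $J_k=[T+(k-1)\delta,\,T+(k+1)\delta]$. Lemma \ref{lem:min}.2 provides a single nonzero finite measure $\nu$ such that
\[
\int_{J_k}P_s(z_q,\cdot)\,ds\geq\nu\qquad\text{for } 1\leq k\leq n \text{ and all large } q .
\]
Let $m_q=m(t_q-T-(n+1)\delta)\geq\ell$. For $s\in J_k$, the function $m_q-P_{t_q-s}f$ is nonnegative, and it is at least $g_k=\ell-\eps-P_{t_q-T-k\delta}f$. Its integral against $P_s(z_q,\cdot)$ equals $m_q-m(t_q)$. Integrating over $s\in J_k$, we get
\[
\nu(g_k)\leq\nu(g_k^+)\leq2\delta\,(m_q-m(t_q)).
\]
Averaging over $k$ and using \eqref{eq:ces} gives $(\ell-3\eps)\,\nu(M\times E)\leq2\delta\,(m_q-m(t_q))$. The right side tends to $0$ as $q\to\infty$. So $\ell\leq3\eps$, and $\eps$ was arbitrary.
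\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wass}]
Let $\omega$ denote the extension to $W$. By continuity, $\omega(F^i)=1$ on $\Gamma$. Let $c_1,\dots,c_b$ be a basis of its period group, with $c_1>0$. By de Rham's theorem, $\omega=\sum c_k\beta_k+dg$, where the $\beta_k$ are closed forms on $W$ with integer periods. The constants $C$ below do not depend on $t$, $z$ or $q$.

Let $q\geq2$ be an integer. Dirichlet's theorem on simultaneous approximation gives integers $n_1,\dots,n_b$ with $1\leq n_1\leq q^{b-1}$ such that, for $\kappa=n_1/c_1$, the numbers $\eps_k=n_k-\kappa c_k$ satisfy $|\eps_k|\leq1/q$. The closed form
\[
\beta=\sum n_k\beta_k+\kappa\,dg=\kappa\omega+\sum\eps_k\beta_k
\]
has integer periods, so $f=\exp(2\pi\mathrm i\int\beta)$ is a well-defined function on $W$. Its restriction to $\Gamma$ has Lipschitz constant at most $Cq^{b-1}$. Put $g_k(x,i)=\beta_k(F^i(x))$ on $\Gamma\times E$, and $g_k=0$ elsewhere. For $X_0\in\Gamma$,
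\begin{equation}\label{eq:f}
f(X_t)=f(X_0)\exp\Big(2\pi\mathrm i\Big[\kappa t+\sum_k\eps_k\int_0^tg_k(Z_s)\,ds\Big]\Big).
\end{equation}
With $\bar g_k=g_k-\Pi g_k$, the Markov property and Lemma \ref{lem:inv} give
\[
\mathsf E_z\Big(\int_0^t\bar g_k(Z_s)\,ds\Big)^2=2\,\mathsf E_z\int_0^t\bar g_k(Z_s)\int_0^{t-s}P_r\bar g_k(Z_s)\,dr\,ds\leq Ct .
\]
So the phase in \eqref{eq:f} is within $C\sqrt t/q$ of a constant in $L^1$, and $|P_tf(z)|\geq1-C\sqrt t/q$.

At the time $t_0=1/(2\kappa)\leq c_1/2$, formula \eqref{eq:f} gives $|f(X_{t_0})+f(X_0)|\leq C/q$. Since $\Pi$ is invariant and carried by $\Gamma\times E$, it follows that $|\Pi f|\leq C/q$. For $t\geq1$, take $q=\lceil C'\sqrt t\,\rceil$ with $C'$ large. Then $|P_tf(z)-\Pi f|\geq\frac12$, and dividing by the Lipschitz constant of $f$ gives the result.
\end{proof}

\end{document}
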